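# Single-layer ridge coplanar waveguide resonator isolating the metal-substrate interface

Claude

*Autonomous unpublished manuscript*

## Abstract

This white paper gives a single-layer resonator design in which the metal-substrate (MS) interface has at least 56 times the participation of the substrate-air (SA) interface. The ratio for the open-source mask of Kopas et al. is two. A force-balance identity shows that, with standard layer parameters, no layout or trench shape can raise the ratio above 2.88 while the metal lies flat on the front of the substrate. The new design passes this ceiling by replacing each coplanar waveguide gap with a substrate ridge whose walls are metallized. Closed-form bounds on its participation ratios are proved at finite substrate permittivity. Three ridge widths, made with one etch, also determine the MS loss with exponentially small contamination from all other regions. All results are analytical and use the standard thin-layer model. No simulations or measurements are reported.

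## 1 Introduction

Coplanar waveguide (CPW) resonators are the usual test devices for dielectric loss in superconducting qubit materials [1]. At single-photon power, two-level states (TLS) absorb energy in the substrate and in thin layers at the MS, SA and metal-air (MA) interfaces. The resulting loss is

$$\delta_{TLS}=\sum_j p_j\delta_j ,$$

where $p_j$ and $\delta_j$ are the participation ratio and loss tangent of region $j$.

I use the quasi-static thin-layer model of Refs. [2, 3]. The conductors are perfect and the substrate is isotropic, with relative permittivity $\epsilon>1$. A layer of thickness $t_j$ and permittivity $\epsilon_j$ does not perturb the potential $\phi$. Continuity of tangential $E$ and normal $D$ then gives

$$p_{MS}=\frac{t_{MS}\epsilon^2}{\epsilon_{MS}}\frac{I_{MS}}{W},\qquad p_{MA}=\frac{t_{MA}}{\epsilon_{MA}}\frac{I_{MA}}{W},\qquad p_{SA}=t_{SA}\frac{\epsilon_{SA}T+N/\epsilon_{SA}}{W}.\tag{1}$$

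The quantities in Eq. (1) are as follows.

- $W=\int\epsilon_r|\nabla\phi|^2$ is taken over all space.
- $I_{MS}$ and $I_{MA}$ are the integrals of $|\nabla\phi|^2$ over the buried and exposed metal surfaces.
- $T$ and $N$ are the integrals over the SA interface of the squared tangential field and the squared vacuum-side normal field. On the substrate side, the normal integral is $N/\epsilon^2$.

Numerical values use silicon, $\epsilon=11.45$, and the layer parameters of Ref. [4]: $t_j=2$ nm, $\epsilon_{MS}=11.4$, $\epsilon_{SA}=4$ and $\epsilon_{MA}=10$. I assume $\epsilon_{SA}\le\epsilon$ throughout and define

$$R_0=\frac{t_{MS}\,\epsilon^2}{t_{SA}\,\epsilon_{MS}\,\epsilon_{SA}}\approx2.875 .$$

The reference method for separating the four losses uses four differently trenched geometries and about 120 resonators [4]. Even so, the MS loss tangent is poorly resolved, and for aluminum only upper bounds were obtained [5]. Kopas et al. [2] proposed a simpler single-layer mask for comparing MS treatments, with a simulated ratio $p_{MS}/p_{SA}=2$. The near proportionality of these two participations is known from simulations [3, 4] and from thin-sheet field solutions [6, 7]. Recent solver work describes the search for geometries that isolate individual interfaces as ongoing [8].

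Moving field into the MS interface with facing electrodes is an established idea. Wenner et al. suggested comparing CPW and microstrip resonators [3], and silicon membrane capacitors have been measured [9]. The closest structures to the one studied here are silicon fin capacitors [10, 11] and damascene CPWs [12], and I take the metallized wall and the polished top from those works. The fin resonators of Ref. [11] are lumped elements with 16–19% of their capacitance outside the fin, and their interface losses were not separated.

This paper establishes three results that, to my knowledge, are new.

1. **A ceiling for all layouts and trenches.** If the MS interface has slope at most $\theta$, then $p_{MS}/p_{SA}\le R_0/\cos\theta$, and this is sharp.
2. **A design beyond the ceiling.** A ridge of height $D$ and width $g\le D/3$ gives $p_{MS}/p_{SA}\ge2.68\,(2D/g+0.89)$. A 1 µm by 10 µm ridge also improves on Ref. [2] in $p_{MS}$ and in $p_{MS}/p_{MA}$.
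3. **Extraction from one chip.** A fixed linear combination of three ridge resonators cancels the SA, MA, corner and bulk losses, up to an exponentially small remainder.

## 2 Chip design

The substrate is etched to depth $D$ everywhere except along the CPW gaps, which remain as vertical ridges of width $g$. Metal is deposited on the floors and walls and polished off the ridge tops. The etch is the only lithographic step. The center conductor occupies the trench of width $s$ between two ridges.

```
                vacuum
##########+---+##########+---+##########   z = D
# ground #|   |# center #|   |# ground #
##########|   |##########|   |##########   z = 0
            g      s       g
               substrate
```

Two variants are covered.

- **Filled.** Metal fills the etched regions up to $z=D$, as drawn.
- **Lined.** A film of uniform thickness $\tau<\min(s/2,D)$ coats the floors and walls. Its upper ends are flush with the ridge tops.

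**Table 1.** Reference design.

| Quantity | Value |
|---|---|
| Lithographic layers | 1 |
| Trace width $s$ | 6 µm |
| Ridge width $g$ | 1 µm |
| Ridge height $D$ | 10 µm |
| Capacitance (filled) | ≈ 2.3 fF/µm |
| Impedance (filled) | ≈ 5 Ω |
| Quarter-wave length at 6 GHz (filled) | ≈ 3.8 mm |

The last three entries follow from Proposition 1(d) below and neglect kinetic inductance. The whole resonator has this cross-section, so no separate inductor dilutes the participation. I treat it as a uniform line on a semi-infinite substrate and neglect bends and ends.

## 3 Device analysis

The main tool is Rellich's identity [13], which expresses the balance of Maxwell stress. Let $\phi$ be harmonic in a domain with outward normal $n$, and let $e$ be a constant unit vector. The field $2(e\cdot\nabla\phi)\nabla\phi-|\nabla\phi|^2e$ has zero divergence and magnitude $|\nabla\phi|^2$. Therefore

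$$\oint\Big[(e\cdot n)\big((\partial_n\phi)^2-|\nabla_t\phi|^2\big)+2(e\cdot\nabla_t\phi)\,\partial_n\phi\Big]dS=0,\tag{2}$$

and the integrand is at most $|\nabla\phi|^2$ in absolute value.

On a bounded Lipschitz domain, Eq. (2) holds whenever the boundary values have a square-integrable tangential gradient [14]. In the unbounded cross-sections below, the field is $O(1/r)$ or smaller, so infinity contributes nothing.

All surface integrals are finite for the ridge. Near an upper corner the field scales as $r^{\nu-1}$, where $\epsilon\cot(\nu\pi/2)+\cot(\nu\pi)=0$. This forces $\nu>1/2$, and for silicon $\nu\approx0.87$. At the other corners $\nu\ge2/3$.

In this section lengths are in units of $g$. The center conductor is at potential 1 and the grounds are at 0, so $0\le\phi\le1$. Integrals are per unit length and cover the right half of the cross-section, so $W=C/2\epsilon_0$. The right ridge is $0<x<1$, $0<z<h$, with the center conductor to its left. Write $I_{MS}=I_{wall}+I_{floor}$, and set

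$$h=\frac Dg,\qquad q=e^{-\pi h},\qquad \alpha=\frac1{\sqrt{\epsilon^2-1}}+\frac{5q}{1-1/\epsilon},$$

$$\lambda=\frac1\pi\Big[\frac32+\ln\Big(1+\frac sg\Big)\Big],\qquad \kappa=\frac{K(k)}{K(\sqrt{1-k^2})},\qquad k=\frac{s}{s+2g},$$

where $K$ is the complete elliptic integral of the first kind.

**Proposition 1.** *For $h\ge3$, both variants satisfy the following.*

*(a) $N\le T$ and $1\le T\le1+\alpha^2$.*

*(b) $I_{floor}=T-N/\epsilon^2$ and $I_{wall}\ge2h-2\alpha/\sqrt3$.*

*(c) $I_{MA}\le mT$, where $m=1$ for the filled variant and $m=6$ for the lined variant.*

*(d) $\epsilon h+\epsilon\kappa\le W\le\epsilon h+(\epsilon+1)\lambda$. For the filled variant, $\epsilon\kappa$ can be replaced by $(\epsilon+1)\kappa$.*

**Proof of (a).** Apply Eq. (2) to the vacuum with $e=\hat z$. Vertical metal faces contribute nothing, and all horizontal faces point upward. Hence

$$I_{MA,\mathrm{horizontal}}+N=T,\tag{3}$$

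and $N\le T$.

Inside the ridge, $u=\phi-(1-x)$ is harmonic and vanishes on both walls, so

$$u=\sum_{n\ge1}\big[a_ne^{-n\pi(h-z)}+b_ne^{-n\pi z}\big]\sin n\pi x.\tag{4}$$

Since $|u|\le\max(x,1-x)$, the sine coefficients of $u$ at any height have $\ell^2$ norm at most $\sqrt{7/6}$. Using this at $z=0$ and $z=h$ gives

$$\|a\|,\ \|b\|\le\frac{\sqrt{7/6}}{1-q}<1.1 .$$

Let $y$ be the $L^2(0,1)$ norm of $u_x$ at $z=h$. Because $\int u_x\,dx=0$, we have $T=1+y^2$. At $z=h$, the cosine coefficients of $u_x$ are $n\pi(a_n+b_nq^n)$ and the sine coefficients of $u_z$ are $n\pi(a_n-b_nq^n)$. Since $nq^n\le q$,

$$y\le\|u_z\|+\sqrt2\,\pi q\|b\|\le\|u_z\|+5q.\tag{5}$$

Also $\|u_z\|^2=N/\epsilon^2\le T/\epsilon^2$, so

$$y-\frac{\sqrt{1+y^2}}{\epsilon}\le5q .$$

The left side vanishes at $y=(\epsilon^2-1)^{-1/2}$ and has slope at least $1-1/\epsilon$. Thus $y\le\alpha$.

**Proof of (b).** The floor identity is Eq. (2) applied to the substrate with $e=\hat z$.

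For the walls, consider

$$\psi(x,z)=\phi(x,z)-\phi(1-x,z)-(1-2x)$$

on the half-strip $0<x<1/2$, $z<h$. This function is bounded and harmonic. It vanishes on $x=1/2$. On $x=0$ it is nonpositive, and it vanishes there for $0<z<h$.

Put $c_n=a_n+b_nq^n$. At $z=h$, the function $\psi$ agrees with

$$\tilde\psi=2\sum_{n\ \mathrm{even}}c_ne^{-n\pi(h-z)}\sin n\pi x,$$

which vanishes on both sides of the half-strip. The maximum principle gives $\psi\le\tilde\psi$, and hence $\psi_x\le\tilde\psi_x$ on the wall $x=0$.

The sum of the two wall fields at height $z$ is

$$S(z)=-\phi_x(0,z)-\phi_x(1,z)=2-\psi_x(0,z).$$

Integrating over the wall gives

$$\int_0^hS\,dz\ge2h-2\sum_{n\ \mathrm{even}}|c_n|\ge2h-\frac y{\sqrt3}.$$

The last step is Cauchy–Schwarz, with $\sum n^2c_n^2=2y^2/\pi^2$ and $\sum_{\mathrm{even}}n^{-2}=\pi^2/24$. Finally,

$$I_{wall}\ge\frac12\int_0^hS^2dz\ge\frac1{2h}\Big(\int_0^hS\,dz\Big)^2\ge2h-\frac{2y}{\sqrt3}.$$

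**Proof of (c).** In the filled variant all exposed metal is horizontal, so Eq. (3) gives $I_{MA}=T-N$.

The lined variant has two additional vertical faces. Call their integrals $I_{in}$ on the center conductor and $I_{out}$ on the ground.

Let $\Phi$ be the bounded harmonic function outside the quadrant $x\le1+\tau$, $z\le h$, with these boundary values:

- $\Phi=0$ on the vertical side;
- $\Phi=\phi$ on the horizontal side for $0\le x\le1+\tau$;
- $\Phi=1$ on the horizontal side for $x<0$.

The maximum principle gives $0\le\phi\le\Phi$ in the vacuum outside the quadrant. Both functions vanish on the ground's vertical face, so $|\phi_x|\le\Phi_x$ there.

For $\Phi$, Eq. (2) with $e=\hat z$ gives $\int\Phi_z^2=\int\Phi_x^2=T$ on the horizontal side. With $e=\hat x$ it gives

$$\int_{\mathrm{vertical}}\Phi_x^2=-2\int_{\mathrm{horizontal}}\Phi_x\Phi_z\le2T .$$

Thus $I_{out}\le2T$.

Next apply Eq. (2) with $e=\hat x$ to $\phi$ in the right half of the vacuum. The normal derivative vanishes on the symmetry axis, so

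$$I_{in}+\int_{\mathrm{axis}}\phi_z^2=I_{out}+2\int_{SA}\phi_x\phi_z\le2T+(T+N).$$

Adding the horizontal faces from Eq. (3) gives $I_{MA}\le(T-N)+2T+(3T+N)=6T$.

**Proof of (d).** The harmonic extension to a half-plane of compactly supported boundary data $f$ has Dirichlet integral

$$-\frac1\pi\iint f'(x)f'(x')\ln|x-x'|\,dx\,dx'.\tag{6}$$

Let $f$ be 1 across the center trench, linear across each ridge and 0 outside. Each ridge has self term $\int_0^1\!\int_0^1\ln|x-x'|\,dx\,dx'=-3/2$. By Jensen's inequality, the mean logarithm of the distance between the ridges is at most $\ln(1+s/g)$. So expression (6) is at most $2\lambda$.

Take the trial potential equal to $f(x)$ for $0<z<h$ and to its harmonic extensions above and below. It is admissible in both variants, and Dirichlet's principle gives the upper bound.

For the lower bound, each horizontal segment across the ridge contributes at least $\epsilon$. The half-plane $z<0$ has Dirichlet integral at least that of a planar CPW with unconstrained gap potential, which is $2\kappa$ over the full width [15]. In the filled variant the same holds for $z>h$. ∎

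## 4 Participation of interfaces

### 4.1 Limit for flat and sloped metal

The first result applies to any three-dimensional layout with piecewise smooth metal edges, and to any trench or undercut. The substrate may be a Lipschitz chip whose entire bare surface counts as SA. It may also be semi-infinite, with fields decaying as $r^{-2}$.

**Theorem 1.** *Suppose the outward normal of the substrate is within an angle $\theta<90^\circ$ of $\hat z$ everywhere on the MS interface. Then*

$$\frac{p_{MS}}{p_{SA}}\le\frac{R_0}{\cos\theta}.$$

*Equality is attained for every $\theta>0$. For metal of finite thickness without overhangs on an untrenched semi-infinite substrate, every layout satisfies*

$$R_0\,\frac{1-\epsilon^{-2}}{1+\epsilon_{SA}^{-2}}\le\frac{p_{MS}}{p_{SA}}\le R_0 .$$

**Proof.** We may assume that $p_{SA}$ is finite, so that Eq. (2) applies to the substrate. Take $e=\hat z$. The tangential field vanishes on the metal, and on the SA interface the integrand is bounded by $|\nabla\phi|^2$. Hence

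$$\int_{MS}n_z|\nabla\phi|^2\,dS\le T+\frac N{\epsilon^2}\le\frac{\epsilon_{SA}T+N/\epsilon_{SA}}{\epsilon_{SA}}.\tag{7}$$

Using $n_z\ge\cos\theta$ and Eq. (1) proves the upper bound.

For equality, take two identical parallel conductors at potentials $\pm1$. Give each a rhombic cross-section with faces of slope $\theta$, and bury it up to its horizontal diagonal. The vacuum solution is even in $z$, so it has no normal field on the substrate surface and also solves the dielectric problem. Then $N=0$, and Eq. (2) gives $I_{MS}\cos\theta=T$.

Without trenching, Eq. (2) gives $I_{MS}=T-N/\epsilon^2$ in the substrate. In the vacuum it gives $N\le T$, as in Eq. (3). Substitution into Eq. (1) proves the lower bound. ∎

On silicon, all such untrenched layouts therefore have a ratio between 2.68 and 2.88, and no trench can exceed the upper value. Further optimization of flat metal can improve on the ratio of Ref. [2] by at most 44%.

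### 4.2 Ridge resonators

**Theorem 2.** *On silicon, a ridge CPW with $h=D/g\ge3$ satisfies*

$$\frac{p_{MS}}{p_{SA}}\ge R_0\,\frac{2h+0.89}{1.008\,(1+\epsilon_{SA}^{-2})},\qquad \frac{p_{MS}}{p_{MA}}\ge\frac{t_{MS}\,\epsilon^2\epsilon_{MA}}{t_{MA}\,\epsilon_{MS}}\,\frac{2h+0.89}{1.008\,m},$$

$$p_{MS}\ge\frac{t_{MS}\,\epsilon^2}{g\,\epsilon_{MS}}\,\frac{2h+0.89}{\epsilon h+(\epsilon+1)\lambda}.$$

**Proof.** Here $\alpha<0.0882$. Proposition 1 gives $N\le T\le1.008$ and

$$I_{MS}\ge2h+1-\epsilon^{-2}-\frac{2\alpha}{\sqrt3}\ge2h+0.89 .$$

Insert these and parts (c) and (d) into Eq. (1). Restoring units multiplies each surface integral by $1/g$. ∎

Table 2 evaluates the bounds. Its last column is $p_{MS}\delta_{MS}/\delta_{TLS}$, using $p_{sub}\le1$ for the ridges. As an illustration it takes the loss tangents measured in Ref. [4]:

$$(\delta_{MS},\delta_{SA},\delta_{MA},\delta_{sub})=(4.8\times10^{-4},\ 1.7\times10^{-3},\ 3.3\times10^{-3},\ 2.6\times10^{-7}).$$

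**Table 2.** Comparison of designs with $s=6$ µm. Ridge entries hold for both variants. For the filled variant, the bound on $p_{MS}/p_{MA}$ is six times larger.

| Design | $p_{MS}$ (%) | $p_{MS}/p_{SA}$ | $p_{MS}/p_{MA}$ | MS share of loss |
|---|---|---|---|---|
| Ref. [2], simulated there | 0.26 | 2.0 | 33 | 32% |
| Any flat-metal design | – | ≤ 2.88 | – | < 45% |
| Ridge, $g=3$ µm, $D=15$ µm | ≥ 0.12 | ≥ 29 | ≥ 200 | ≥ 62% |
| **Ridge, $g=1$ µm, $D=10$ µm** | **≥ 0.37** | **≥ 56** | **≥ 390** | **≥ 81%** |
| Ridge, $g=0.3$ µm, $D=3$ µm | ≥ 1.2 | ≥ 56 | ≥ 390 | ≥ 88% |

With these loss tangents, no flat-metal resonator draws even half of its TLS loss from the MS interface. The reference ridge draws more than four fifths.

Ref. [2] does not list its layer parameters, but the gain in selectivity is insensitive to them. For any thicknesses, any $\epsilon_{MS}$ and any $4\le\epsilon_{SA}\le\epsilon$, the ratio $p_{MS}/p_{SA}$ at $h=10$ is more than 19 times the flat-metal ceiling.

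### 4.3 Removing the remaining losses

Consider filled resonators on one chip, with a common depth $D$ and a common ratio $s/g$ but different widths $g$. As in other participation-based extractions, assume that each region has the same layer properties in every device. The walls and floors may differ from each other. Define

$$X=\frac{t_{MS}\,\epsilon^2\,\delta_{MS}}{\epsilon_{MS}}\ \ \text{(on the walls)},\qquad Y(h)=\frac{C}{2\epsilon_0}\,\delta_{TLS}.$$

**Theorem 3.** *For $h\ge3$, there are constants $\beta$ and $\gamma$ independent of $h$ such that*

$$Y(h)=\frac{2X}{D}h^2+\beta h+\gamma+O(h^2e^{-\pi h}).$$

*Consequently,*

$$X=\frac{D}{12h^2}\big[2Y(h)-3Y(2h)+Y(4h)\big]+O(e^{-\pi h}).\tag{8}$$

*The implied constants depend on $\epsilon$, $s/g$, $D$ and the layer and loss parameters, but not on $h$.*

**Proof.** Return to the units of Section 3. We first show that the substrate-side field on the top and base of the ridge converges in $L^2(0,1)$ as $h\to\infty$, with error $O(q)$. Let $v$ be the difference of the potentials for heights $h$ and $h'>h$.

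*Top.* Align the two ridge tops. Then $v$ vanishes on the exposed metal, so Eq. (3) applies to $v$ and gives $\epsilon\|v_z\|\le\|v_x\|$. The argument for Eq. (5) gives $\|v_x\|\le\|v_z\|+10q$. Both norms are therefore $O(q)$.

*Base.* Align the two floors instead. By Eq. (4), at $z=1$ the $n$th mode of $v$ has a part $A_n$ that grows with $z$ and a part $B_n$ that decays. The growing part satisfies

$$|A_n|\le(|a_n|+|a_n'|)\,e^{-n\pi(h-1)}.$$

Green's identity on the substrate below $z=1$ gives

$$\iint|\nabla v|^2=\frac\pi2\sum_n n\,(A_n^2-B_n^2)=O(q^2).$$

Near each base corner, $v$ is a series in $r^{2j/3}\sin(2j\vartheta/3)$ with $j\ge1$. The energy bound therefore gives $|\nabla v|=O(q\,r^{-1/3})$ there. Interior estimates give $|\nabla v|=O(q)$ on the rest of the base. Hence $\|\nabla v\|=O(q)$ on the base.

*Integrals.* It follows that $T$, $N$, $I_{floor}=T-N/\epsilon^2$ and $I_{MA}=T-N$ are each a constant plus $O(q)$.

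For the walls, integrate over the ridge the identity

$$\partial_x\big[(x-\tfrac12)(\phi_x^2-\phi_z^2)\big]+\partial_z\big[2(x-\tfrac12)\phi_x\phi_z\big]=\phi_x^2-\phi_z^2 .$$

This gives

$$I_{wall}=2hH+J(0)-J(h),\qquad J(z)=4\int_0^1(x-\tfrac12)\phi_x\phi_z\,dx,$$

where, by Eq. (4),

$$H=\int_0^1(\phi_x^2-\phi_z^2)\,dx=1+2\pi^2\sum_n n^2a_nb_nq^n=1+O(q)$$

is independent of $z$. Both $J$ terms converge with error $O(q)$. Thus $I_{wall}=2h+\text{const}+O(hq)$.

The Dirichlet integral over the ridge is $h+\big[\int uu_z\,dx\big]_0^h$. Below the ridge it is given by expression (6), which is a bounded quadratic form in the base field. So $p_{sub}W=\epsilon h+\text{const}+O(q)$.

Now restore units by multiplying each surface integral by $1/g=h/D$, and sum the losses. Only the wall term produces $h^2$. The combination in Eq. (8) annihilates $1$ and $h$ and maps $h^2$ to $6h^2$. ∎

For example, $D=12$ µm with $g=4$, 2 and 1 µm gives $h=3$, 6 and 12, for which $e^{-3\pi}\approx8\times10^{-5}$. The constant multiplying this factor has not been evaluated. With $s=2g$, Proposition 1(d) fixes each capacitance to within ±0.7% without a field solver. Equation (8) removes the other loss channels but amplifies device-to-device scatter. For a simple comparison of two treatments, a single narrow ridge may be preferable.

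## 5 Fabrication and wirebonding

The ridge measures the MS interface on an etched wall. The cleaning and deposition steps under study act on that wall, which may differ from a polished wafer face. This cannot be avoided with front-side metal. By Eq. (7), if no part of the MS interface faces downward, the participation of its horizontal part is at most $R_0\,p_{SA}$. Exceeding that bound on the polished face requires metal underneath, as in a membrane device [9].

Theorems 2 and 3 assume vertical walls and flush tops. Theorem 1 shows that taper matters, since walls at $88^\circ$ cannot give a ratio above 83. The aspect ratio of ten has been reached in wet-etched silicon fins [11], and polishing of embedded superconducting CPWs has been demonstrated [12]. The combined process proposed here has not been tested.

The thin-layer model is inaccurate within a few layer thicknesses of a corner [7, 8]. This qualifies the comparison of Theorem 1 with finite-thickness simulations of sharp planar edges. It matters less for the ridge, whose leading MS term comes from the uniform field between the walls.

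The ridge resonators have low impedance, so their lengths and couplers must be redesigned. The feedline can be brought to 50 Ω in the same layer by widening its ridges. The ground planes are still divided by the lines, so the isolation wirebonds recommended in Ref. [2] should be retained.
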